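\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cN{{\mathcal N}}
\def\one{{\mathbf 1}}
\def\bPhi{\overline{\Phi}}
\newcommand{\GOI}{{\rm GOI}}
\newcommand{\GOE}{{\rm GOE}}
\newcommand{\ind}{{\rm index}}

\begin{document}

\title{Sharp Asymptotics for the Expected Number and Height Distribution of Critical Points of Isotropic Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
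\maketitle

\begin{abstract}
Cheng and Schwartzman expressed the expected number of critical points of index $i$ above a level $u$ of an isotropic Gaussian field on $\R^N$ or $\S^N$ as a random matrix integral. We evaluate this integral in closed form, up to a factor tending to one as $N\to\infty$, whenever $i/N$ stays away from $0$ and $1$. For such indices only the exponential growth rate was known. The formula is uniform over all covariance functions, including those of random Laplacian eigenfunctions, and extends into the tails of the height distribution. It contains a power of $N$ whose exponent varies continuously with $i/N$, and a constant given by the Barnes $G$-function. In each fixed dimension we show that the height densities are strongly log-concave and that their means increase with the index. We also settle the conjecture that the height density of index $N/2$ is Gaussian: it fails for every even $N\ge4$, but holds in the limit.
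\end{abstract}

\noindent{\small{\bf Keywords}: Gaussian random fields; Critical points; Height density; GOI; GOE; Fisher--Hartwig asymptotics; Log-concavity.}

\noindent{\small{\bf Mathematics Subject Classification}: 60G15, 60G60, 60B20.}

\section{Introduction}

Critical points of Gaussian random fields are counted in cosmology, in signal detection and in the theory of high-dimensional energy landscapes. The Kac--Rice formula \cite{AT07} turns their mean number into the mean absolute determinant of a Gaussian matrix. For isotropic covariances that are valid in all dimensions, Fyodorov \cite{F04} related this matrix to the Gaussian Orthogonal Ensemble (GOE). Cheng and Schwartzman \cite{CS} treated every isotropic field by passing to Gaussian Orthogonally Invariant (GOI) matrices.

To fix notation, let $X$ be a smooth isotropic Gaussian field on $\R^N$ or $\S^N$ with mean zero and variance one. Write $\E[\mu_i(X,u)]$ for the expected number, per unit volume, of critical points at which $X\ge u$ and the Hessian has exactly $i$ negative eigenvalues. Put
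\begin{equation}\label{eq:def}
\E[\mu_i(X)]=\E[\mu_i(X,-\infty)],\qquad F_i(u)=\frac{\E[\mu_i(X,u)]}{\E[\mu_i(X)]},\qquad h_i=-F_i'.
\end{equation}
The main theorems of \cite{CS} give these quantities as integrals over the $N$ eigenvalues of a GOI matrix, and the integrals are evaluated there for $N=2$. That paper ends by asking for explicit formulae in general dimension and for information on the means, variances, modes and ordering of the $h_i$. It also conjectures that $h_{N/2}$ is Gaussian for even $N$.

Later work has gone in two directions. For fixed $N$, Aza\"is and Delmas \cite{AD} wrote the density of each GOE eigenvalue as a sum of Pfaffians. Kuriki, Matsubara and Iso \cite{KMI} then reduced the Euclidean formula of \cite{CS} to a single integral of Pfaffians of order about $N$, with the case of Laplacian eigenfunctions obtained as a limit. These formulae are exact, but they do not display the dependence on $N$ and $i$. For large $N$ and $i$ proportional to $N$, the exponential growth rate was computed by Bray and Dean \cite{BD} and proved by Auffinger and Ben Arous \cite[Theorem 1.3]{ABA}; see \cite{AZ} for fields with isotropic increments. These results determine $\E[\mu_i(X,u)]$ up to a factor $e^{o(N)}$, for covariances valid in all dimensions. To our knowledge nothing more precise has been proved for such indices.

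Our first goal is to replace $e^{o(N)}$ by $1+o(1)$, and to do so for all isotropic fields. For example, let $i/N$ stay in a compact subset of $(0,1)$, let $\nu=N+1/2$, and let $z$ be the quantile of order $(i+1/4)/\nu$ of the semicircle law on $[-1,1]$. We prove that on $\R^N$
\begin{equation}\label{eq:intro}
\E[\mu_i(X)]\sim \Big(\frac2\pi\Big)^{\frac{N+1}2}\frac{\Gamma(\frac{N+1}{2})}{\eta^N}\,
e^{-\nu z^2}\Big[8\nu(1-z^2)^{3/2}\Big]^{\frac{z^2}{2(1-z^2)}}\,\Psi\Big(\frac{\pi z}{\sqrt{1-z^2}}\Big).
\end{equation}
Here $\eta$ is the length scale of the field and, with $G$ the Barnes function,
\begin{equation}\label{eq:Psi}
\Psi(s)=\frac{s/2}{\sinh(s/2)}\,\Psi_0(s),\qquad \Psi_0(s)=\frac{|G(1+\sqrt{-1}\,s/\pi)|}{\sqrt{\cosh(s/2)}}.
\end{equation}
Both functions are continuous, positive and even, and equal $1$ at $s=0$. Our main results, Theorems \ref{thm:E} and \ref{thm:S}, give the corresponding formula for $\E[\mu_i(X,u)]$ on $\R^N$ and on $\S^N$. One formula covers Fyodorov's class, the fields outside it and the Laplacian eigenfunctions.

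The main new ingredient is the asymptotic Laplace transform, with its constant, of a single bulk eigenvalue of the GOE (Theorem \ref{thm:eig}). We start from the Fisher--Hartwig asymptotics for the Gaussian Unitary Ensemble (GUE) of Its and Krasovsky \cite{IK} and Charlier \cite{Ch}, and from the superposition theorem of Forrester and Rains \cite{FR}. O'Rourke \cite{OR} used the latter to transfer Gustavsson's central limit theorem \cite{Gu} from the GUE to the GOE. Keeping the constant raises two further difficulties: the superposition theorem loses the parity of an eigenvalue count, and it involves matrices of two different sizes. We overcome the first by log-concavity of the count, and the second by an inequality between three consecutive sizes.

Our second goal is to describe $h_i$ for fixed $N$ and all $0\le i\le N$. Theorems \ref{thm:Efix} and \ref{thm:Sfix} give log-concavity, order the mean heights and the expected numbers by index, and show that $h_i$ is Gaussian only for $(N,i)=(2,1)$. The failure of the conjecture for $N=4$ is implicit in the formulae of \cite{AD}, where it is noted that only one of the eigenvalue densities for GOE matrices of sizes $2$ to $5$ is Gaussian.

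Section \ref{sec:RM} contains the random matrix results. They are applied to Euclidean space in Section \ref{sec:E} and to spheres in Section \ref{sec:S}. Section \ref{sec:D} lists what remains open, and the Appendix proves two supporting lemmas.

\section{GOE and GOI Matrices}\label{sec:RM}

We write $\phi$ and $\bPhi$ for the standard normal density and upper tail, and $\Delta(x)=\prod_{j<l}|x_l-x_j|$. The ordered eigenvalues $\la_1\le\dots\le\la_n$ of an $n\times n$ GOE matrix have density
\begin{equation}\label{eq:GOE}
K_n^{-1}\Delta(\la)e^{-\|\la\|^2/2},\qquad K_n=2^{n/2}\prod_{j=1}^n\Gamma(j/2).
\end{equation}
Let $\cN_n(y)=\#\{j:\la_j\le y\}$. In asymptotic statements $\delta\in(0,1/2)$ and $K>0$ are arbitrary fixed numbers, and $A\sim B$ means that $A/B\to1$ uniformly over the stated range of all other parameters. Equivalently, $A/B\to1$ along every admissible sequence of parameters. The proofs use this second form.

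\subsection{Log-concavity and ordering of GOE eigenvalues}

\begin{lemma}\label{lem:fin}
Fix $n$. Let $q_k(y)=\P\{\cN_n(y)=k\}$ and let $p_k$ be the density of $\la_k$.

(i) $q_k(y)^2\ge q_{k-1}(y)q_{k+1}(y)$ for $0<k<n$.

(ii) $e^{y^2/2}p_k(y)$ is log-concave in $y$.

(iii) $q_{k+1}(y)/q_k(y)$ and $p_{k+1}(y)/p_k(y)$ are nondecreasing in $y$.

(iv) Let $j=k-1$ and $l=n-k$. There is $C>0$ such that, as $y\to+\infty$,
\[
p_k(y)=(C+o(1))\,y^{j(l+1)-l(l+3)/2}\,e^{-(l+1)y^2/2}.
\]
\end{lemma}

Part (i) is a continuous relative of the log-concavity of fractional powers of determinantal measures, due to Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}. The arguments for (ii) and (iii) are standard for log-gases; compare \cite{BKM}.

\begin{proof}
(i) Take two independent spectra, with counts $\cN$ and $\cN'$ at $y$. Condition on their union $x_1<\dots<x_{2n}$, and suppose that $\cN+\cN'=2k$. The set $J$ of ranks occupied by the first spectrum has $n$ elements, and its conditional law is proportional to
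\[
\Delta(x_J)\Delta(x_{J^c})=\Delta(x)\,\Delta(x_J)^2\prod_{j\in J}d_j,\qquad d_j=\prod_{l\ne j}|x_j-x_l|^{-1}.
\]
Put $e_j=(1,x_j,\dots,x_j^{n-1})^T$, $P=\sum_{j\le2k}d_je_je_j^T$ and $Q=\sum_{j>2k}d_je_je_j^T$. By the Cauchy--Binet formula,
\[
\E[t^{\cN}\mid x]=\frac{\det(tP+Q)}{\det(P+Q)}=\prod_{r=1}^n(1-\alpha_r+\alpha_rt),
\]
where $\alpha_r\in[0,1]$ are the eigenvalues of $(P+Q)^{-1/2}P(P+Q)^{-1/2}$. So $\cN$ is conditionally a sum of independent Bernoulli variables, and its conditional law is log-concave. This law is symmetric about $k$, by $J\leftrightarrow J^c$, and hence maximal at $k$. Averaging over $x$ gives $\P\{\cN=\cN'=k\}\ge\P\{\cN=k-1,\cN'=k+1\}$.

(ii) The function $\Delta(\la)\exp(-\sum_{j\ne k}\la_j^2/2)\one_{\{\la_1\le\dots\le\la_n\}}$ is log-concave. By Pr\'ekopa's theorem \cite{Pr}, so are its marginals.

(iii) We have $K_nq_k(y)=\int f_k(x;y)\,dx$, where
\[
f_k(x;y)=\Delta(x)\prod_je^{-(x_j+y)^2/2}\,\one_{\{x_1<\dots<x_k<0<x_{k+1}<\dots<x_n\}}.
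\]
For $y<y'$, with $\vee$ and $\wedge$ taken coordinatewise,
\[
f_{k+1}(x;y)\,f_k(x';y')\le f_k(x\vee x';y)\,f_{k+1}(x\wedge x';y').
\]
Indeed, if the left side is nonzero, the indicators on the right equal one. Each Vandermonde factor obeys $(t-r)(t'-r')\le(t\vee t'-r\vee r')(t\wedge t'-r\wedge r')$, and the exponent increases by $(y'-y)\sum_j(x_j'-x_j)^+$. The four functions theorem \cite[Theorem 2.1]{KR} says that a pointwise inequality of this form passes to the four integrals. Thus $q_{k+1}(y)q_k(y')\le q_k(y)q_{k+1}(y')$. The density $p_{k+1}(y)$ is given by the same integral in $n-1$ variables with the extra factor $e^{-y^2/2}\prod_j|x_j|$, which contributes equally to both sides.

(iv) In \eqref{eq:GOE} set $\la_k=y$, call the lower eigenvalues $x_1,\dots,x_j$, and write the upper ones as $y+t_r/y$ with $0=t_0<t_1<\dots<t_l$. Then $K_np_k(y)$ equals $y^{j(l+1)-l(l+1)/2-l}e^{-(l+1)y^2/2}$ times
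\[
\int_{x_1<\dots<x_j<y}\int\Delta(x)\Delta(t_0,\dots,t_l)\prod_{h=1}^j\prod_{r=0}^l\Big|1+\frac{t_r}{y^2}-\frac{x_h}y\Big|\,
e^{-\|x\|^2/2-\sum_r t_r-\sum_r t_r^2/(2y^2)}\,dt\,dx.
\]
This integral has a positive finite limit by dominated convergence.
\end{proof}

\subsection{Laplace transform of a bulk eigenvalue of the GOE}

Let $S(z)=\frac12+\frac1\pi(\arcsin z+z\sqrt{1-z^2})$ be the semicircle distribution function. For real $r>y^2/2$ put
\[
\La_r(y)=rS\Big(\frac y{\sqrt{2r}}\Big),\qquad \sigma_r^2(y)=\frac1{\pi^2}\log\Big[8r\Big(1-\frac{y^2}{2r}\Big)^{3/2}\Big].
\]
If $|y|\le(1-\delta)\sqrt{2n}$ and $r=n+O(1)$, then
\begin{equation}\label{eq:der}
\partial_r^2\La_r=O(n^{-1}),\quad \partial_r\sigma_r^2=O(n^{-1}),\quad \partial_y^2\La_r=O(1),\quad \partial_y\sigma_r^2=O(n^{-1/2}).
\end{equation}
We use three published results. In them, GUE refers to the eigenvalue density proportional to $\Delta(\la)^2e^{-\|\la\|^2}$.

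\begin{itemize}
\item[({\bf R1})] \cite{FR}. Superimpose independent GOE spectra of sizes $n$ and $n+1$. The $n$ points of even rank are distributed as a GUE spectrum of size $n$.
\item[({\bf R2})] \cite{IK}, with the uniformity from \cite[Theorem 1.1]{Ch}. For real $|s|\le K$ and $|y|\le(1-\delta)\sqrt{2n}$, the GUE count satisfies
\[
\E\, e^{2s\cN_n^{\rm GUE}(y)}\sim|G(1+\sqrt{-1}\,s/\pi)|^2\exp\{2s\La_n(y)+s^2\sigma_n^2(y)\}.
\]
\item[({\bf R3})] \cite[Theorem II.11]{DS}. A GOE matrix $H$ of size $n$ satisfies $\P\{\|H\|\ge\sqrt{2n}+t\}\le2e^{-t^2/2}$ for $t\ge0$.
\end{itemize}

The next result is the GOE counterpart of ({\bf R2}). For the limiting process at the spectral edge, an analogous constant was obtained by Bothner and Buckingham \cite{BB} by other methods.

\begin{proposition}\label{prop:count}
For real $|s|\le K$ and $|y|\le(1-\delta)\sqrt{2n}$, as $n\to\infty$,
\[
\E\, e^{s\cN_n(y)}\sim\Psi_0(s)\exp\Big\{s\Big(\La_{n-1/2}(y)+\frac14\Big)+\frac{s^2}2\sigma_{n-1/2}^2(y)\Big\}.
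\]
\end{proposition}

\begin{proof}
Denote the left side by $U_n=U_n(s)$. The point $y$ is the same for all the matrix sizes below, and we omit it from the notation.

\emph{Step 1: the product $U_nU_{n+1}$.} Let $W=\cN_n+\cN'_{n+1}$ be the sum of independent counts. By ({\bf R1}), $\lfloor W/2\rfloor$ is distributed as $\cN_n^{\rm GUE}$. Let $\P_s$ and $\mathbb Q_s$ be the probability measures with densities proportional to $e^{sW}$ and $e^{2s\lfloor W/2\rfloor}$.

Applying ({\bf R2}) at $s+r/\sigma_n$ shows that under $\mathbb Q_s$ the Laplace transform of $2(\lfloor W/2\rfloor-\La_n-s\sigma_n^2)/\sigma_n$ tends to $e^{r^2}$. This variable therefore has a continuous limit law, so its largest atom tends to zero. Since $d\P_s/d\mathbb Q_s\le e^{|s|}$, we get $\max_k\P_s\{W=k\}\to0$.

Log-concavity is preserved by convolution and by exponential tilting. By Lemma \ref{lem:fin}(i), the sequence $\P_s\{W=k\}$ is thus unimodal. The alternating sum of a nonnegative unimodal sequence is at most twice its maximum in absolute value. Hence $\P_s\{W\text{ odd}\}\to1/2$, and
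\[
\frac{\E\, e^{2s\lfloor W/2\rfloor}}{U_nU_{n+1}}=\P_s\{W\text{ even}\}+e^{-s}\P_s\{W\text{ odd}\}\sim e^{-s/2}\cosh(s/2).
\]
Together with ({\bf R2}) this gives
\begin{equation}\label{eq:prod}
U_nU_{n+1}\sim\Psi_0(s)^2\exp\{2s(\La_n+1/4)+s^2\sigma_n^2\}.
\end{equation}

\emph{Step 2: the ratio $R_n=U_{n-1}U_{n+1}/U_n^2$ is at most $1+o(1)$.} Let $w(t)=\exp(-t^2/2+s\one_{\{t\le y\}})$. Merging two spectra of sizes $k$ and $2n-k$ gives
\[
K_kU_k\,K_{2n-k}U_{2n-k}=\int_{x_1<\dots<x_{2n}}\sum_{|J|=k}\Delta(x_J)\Delta(x_{J^c})\prod_{j=1}^{2n}w(x_j)\,dx.
\]
Let $\widetilde\P$ be the law of two independent GOE matrices $H,H'$ of size $n$, each tilted by $e^{s\cN_n(y)}/U_n$. Let $x$ be their merged spectrum and $A=\sum_{j=1}^n(x_{2j}-x_{2j-1})$. Comparing $k=n-1$ with $k=n$ by Lemma \ref{lem:id} in the Appendix, we obtain
\begin{equation}\label{eq:R}
R_n=\frac{K_n^2}{K_{n-1}K_{n+1}}\,\frac{\widetilde\E A}2=\frac{\Gamma(n/2)}{2\Gamma((n+1)/2)}\,\widetilde\E A\sim\frac{\widetilde\E A}{\sqrt{2n}}.
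\end{equation}
Now $A$ is the length of the set of $t$ with an odd number of points of $x$ to their left, so
\[
\widetilde\E A=\int_\R\widetilde\P\{\cN_n(t)+\cN_n'(t)\text{ odd}\}\,dt.
\]
The two counts are independent and identically distributed. The integrand therefore has the form $2p(1-p)$ and is at most $1/2$.

The integrand is also at most $2\widetilde\P\{\|H\|\ge|t|\}$. By the Cauchy--Schwarz inequality,
\[
\widetilde\P\{\|H\|\ge|t|\}^2\le\frac{U_n(2s)}{U_n(s)^2}\,\P\{\|H\|\ge|t|\}.
\]
Since $U_{n+1}(2s)\ge U_{n+1}(s)^2$, formula \eqref{eq:prod} at $s$ and $2s$ bounds the fraction by a power of $n$. By ({\bf R3}), the region $|t|>\sqrt{2n}+n^{1/4}$ contributes $o(1)$ to the integral. Thus $\widetilde\E A\le\sqrt{2n}+n^{1/4}+o(1)$, and \eqref{eq:R} proves the claim.

\emph{Step 3: conclusion.} By \eqref{eq:prod} and \eqref{eq:der},
\[
R_nR_{n+1}=\frac{(U_{n-1}U_n)(U_{n+1}U_{n+2})}{(U_nU_{n+1})^2}\to1.
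\]
Both factors are at most $1+o(1)$ by Step 2, so $R_n\to1$. Hence $U_n^4\sim(U_{n-1}U_n)(U_nU_{n+1})$. It remains to insert \eqref{eq:prod} and use \eqref{eq:der}, which gives $\La_{n-1}+\La_n=2\La_{n-1/2}+o(1)$ and the same for $\sigma^2$.
\end{proof}

We now pass from counts to eigenvalues. Given $N$ and $i$, put $\nu=N+1/2$ and define $z,\gamma,\omega,\sigma$ by
\begin{equation}\label{eq:z}
S(z)=\frac{i+1/4}{\nu},\quad \gamma=\sqrt{2\nu}\,z,\quad \omega=\frac{\sqrt{2\nu(1-z^2)}}\pi,\quad \sigma^2=\frac{\log[8\nu(1-z^2)^{3/2}]}{\pi^2}.
\end{equation}
Thus $\La_\nu(\gamma)=i+1/4$, $\La_\nu'(\gamma)=\omega$ and $\sigma^2_\nu(\gamma)=\sigma^2$. Our asymptotic results assume the following condition.
\begin{itemize}
\item[({\bf I})] $\delta N\le i\le(1-\delta)N$.
\end{itemize}
Under ({\bf I}), $z$ stays in a compact subset of $(-1,1)$, $\omega$ is of order $\sqrt N$, and $\sigma^2\sim\pi^{-2}\log N$.

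\begin{theorem}\label{thm:eig}
Let $T=\omega(\la_{i+1}-\gamma)$, where $\la_{i+1}$ comes from a GOE matrix of size $N+1$. Under {\rm({\bf I})}, for real $|s|\le K$ and $|a|\le1$, as $N\to\infty$,
\[
\E\exp\Big\{sT-\frac{aT^2}{2\omega^2}\Big\}\sim\Psi(s)\,e^{s^2\sigma^2/2}.
\]
\end{theorem}

\begin{proof}
Fix an integer $L\ge4K+2$. The reflection $\la\mapsto-\la$, $i\mapsto N-i$ changes $T$ into $-T$, so we may assume $s\ge0$.

\emph{Step 1: tails.} Let $0\le t\le L\sigma^2$ and $y=\gamma-t/\omega$. Then $\P\{T\le-t\}=\P\{\cN_{N+1}(y)>i+1/2\}$. By \eqref{eq:der}, $\sigma_\nu^2(y)=\sigma^2+o(1)$ and
\[
0\le t':=i+\tfrac12-\big(\La_\nu(y)+\tfrac14\big)=\La_\nu(\gamma)-\La_\nu(y)=t+O(\sigma^4/N).
\]
By Proposition \ref{prop:count} and Lemma \ref{lem:fin}(i), the lattice case of Lemma \ref{lem:tilt} applies with $m=\La_\nu(y)+1/4$, $v=\sigma^2$, $\theta=t'/\sigma^2$ and $\psi=\Psi_0(\theta)$. It gives
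\[
\P\{T\le-t\}\sim\Psi(t'/\sigma^2)\bPhi(t'/\sigma)\sim\Psi(t/\sigma^2)\bPhi(t/\sigma).
\]
By reflection the same holds for $\P\{T>t\}$. In particular the distribution function of $T/\sigma$ converges uniformly to the standard normal one. Therefore
\begin{equation}\label{eq:tail}
\P\{T>t\}\sim\Psi(t^+/\sigma^2)\,\bPhi(t/\sigma),\qquad-\infty<t\le L\sigma^2.
\end{equation}

\emph{Step 2: truncation.} Let $f(t)$ be $e^{t^2/(2\omega^2)}$ times the density of $T$. It is log-concave by Lemma \ref{lem:fin}(ii). So is its convolution with the indicator of an interval, and hence so is the sequence $J_l=\int_{l\sigma^2}^{(l+1)\sigma^2}f$. Since $\sigma^4/\omega^2\to0$, \eqref{eq:tail} gives $J_0\to1/2$ and $J_L\le J_0e^{-L^2\sigma^2/2}$ for large $N$. Consequently $J_l\le J_0(J_L/J_0)^{l/L}\le e^{-lL\sigma^2/2}$ for $l\ge L$, and
\[
\int_{L\sigma^2}^\infty e^{Kt}f(t)\,dt\le\sum_{l\ge L}e^{(K(l+1)-lL/2)\sigma^2}\le\sum_{l\ge L}e^{-l\sigma^2}\to0.
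\]
The lower tail is handled by reflection. On $\{|T|\le L\sigma^2\}$ we have $T^2/\omega^2=o(1)$. The expectation in the theorem therefore equals $(1+o(1))\,\E\, e^{s\min(T,L\sigma^2)}+o(1)$. This settles the case $s=0$.

\emph{Step 3: integration.} Let $s>0$. The function $se^{st-s^2\sigma^2/2}\bPhi(t/\sigma)$ is the probability density of $\zeta=s\sigma^2+\sigma Z-E/s$, where $Z$ is standard normal and $E$ is an independent standard exponential variable. By \eqref{eq:tail},
\[
\E\, e^{s\min(T,L\sigma^2)}=\int_{-\infty}^{L\sigma^2}se^{st}\,\P\{T>t\}\,dt\sim e^{s^2\sigma^2/2}\,\E\big[\Psi(\zeta^+/\sigma^2)\one_{\{\zeta\le L\sigma^2\}}\big].
\]
Uniformly in $s>0$,
\[
\Big|\frac{\zeta^+}{\sigma^2}-s\Big|\le\frac{|Z|}\sigma+\min\Big(s,\frac E{s\sigma^2}\Big)\le\frac{|Z|+\sqrt E}\sigma .
\]
As $s\le K<L$ and $\Psi$ is continuous and positive on $[0,L]$, the last expectation is $(1+o(1))\Psi(s)$.
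\end{proof}

\subsection{The GOI integral}

Following \cite{CS}, a symmetric centered Gaussian matrix of size $N$ is $\GOI(c)$ if its entries at positions $(j,k)$ and $(l,r)$ have covariance $\frac12(\delta_{jl}\delta_{kr}+\delta_{jr}\delta_{kl})+c\,\delta_{jk}\delta_{lr}$. It exists for $c\ge-1/N$, and a covariance computation shows that it can be realized from a GOE matrix $H$ as
\begin{equation}\label{eq:Mc}
M_c=H+\big(\sqrt{1+Nc}-1\big)\frac{{\rm tr}\,H}N\,I_N.
\end{equation}
Let $b\ge1/2$ and $\kappa>0$ be such that $c:=b-\kappa^2/2\ge-1/N$. The formulae of \cite{CS} are integrals of
\begin{equation}\label{eq:g}
g_i(x)=\phi(x)\,\E\Big[\big|\det\big(M_c-\tfrac{\kappa x}{\sqrt2}I_N\big)\big|\,\one_{\{\ind(M_c-\kappa xI_N/\sqrt2)=i\}}\Big].
\end{equation}
Define
\begin{equation}\label{eq:abt}
a=\frac1b-1\in(-1,1],\qquad\beta=\frac\kappa{\sqrt2\,b},\qquad\tau=\frac cb.
\end{equation}
If $c<0$, then $\beta^2>1/b$. Hence $\tau\ge-\beta^2/N$ in all cases.

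For $c>0$, $g_i$ is a Gaussian average of a GOE eigenvalue density. For $c<0$ that average has to be inverted, as is done in \cite{KMI}. The Laplace transform has the same form for both signs, and log-concavity will allow us to recover $g_i$ from it.

\begin{lemma}\label{lem:Lap}
For $0\le i\le N$ the function $g_i/\phi$ is log-concave, and for all $\theta\in\R$,
\begin{equation}\label{eq:Lap}
\int_\R e^{\theta x}g_i(x)\,dx=\frac{\Gamma(\frac{N+1}2)}{\sqrt{\pi b}}\,e^{\tau\theta^2/2}\,\E^{N+1}_{\GOE}\exp\Big\{\beta\theta\la_{i+1}-\frac a2\la_{i+1}^2\Big\},
\end{equation}
where $\E^{N+1}_{\GOE}$ is the expectation under \eqref{eq:GOE} with $n=N+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Mc}, the ordered eigenvalues $\ell_1,\dots,\ell_N$ of $M_c-\kappa xI_N/\sqrt2$ are linear functions of $x$ and of the ordered eigenvalues $\la$ of $H$. The function $\prod_{j\le i}(-\ell_j)^+\prod_{j>i}\ell_j^+$ is therefore log-concave in $(\la,x)$. Multiplying by \eqref{eq:GOE} and applying Pr\'ekopa's theorem proves the first claim.

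For the second we use Fyodorov's device of regarding the shift as one more eigenvalue \cite{F04,ABC}. Comparing \eqref{eq:GOE} for sizes $N$ and $N+1$ gives
\begin{equation}\label{eq:D}
D_i(y):=\E\big[|\det(H-yI_N)|\one_{\{\ind(H-yI_N)=i\}}\big]=\sqrt2\,\Gamma\big(\tfrac{N+1}2\big)e^{y^2/2}p_{i+1}(y),
\end{equation}
where $p_{i+1}$ refers to size $N+1$. Now $e^{\theta x}\phi(x)=e^{\theta^2/2}\phi(x-\theta)$. If $\xi$ has density $\phi(x-\theta)$ and is independent of $M_c$, then $M_c-\kappa\xi I_N/\sqrt2$ has the same mean and covariance as $H-YI_N$, where $Y$ is independent of $H$ and normal with mean $\kappa\theta/\sqrt2$ and variance $b$. So the left side of \eqref{eq:Lap} is $e^{\theta^2/2}\E D_i(Y)$. Inserting \eqref{eq:D} and the density of $Y$ gives the right side.
\end{proof}

With the notation \eqref{eq:z} and \eqref{eq:abt}, put
\begin{equation}\label{eq:mv}
\begin{gathered}
m=\beta\gamma\Big(1-\frac{a\sigma^2}{\omega^2}\Big),\qquad v=\tau+\frac{\beta^2\sigma^2}{\omega^2},\qquad s_0=-\frac{\pi az}{\sqrt{1-z^2}},\\
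s(x)=s_0+\frac{\beta(x-m)}{\omega v},\qquad
\Theta=e^{-a\nu z^2}\Big[8\nu(1-z^2)^{3/2}\Big]^{\frac{a^2z^2}{2(1-z^2)}}.
\end{gathered}
\end{equation}
Since $\omega^2\le N$ and $\tau\ge-\beta^2/N$, we have
\begin{equation}\label{eq:vlow}
v\ge\beta^2(\sigma^2-1)/\omega^2.
\end{equation}
In particular $v>0$ for large $N$ under ({\bf I}).

\begin{proposition}\label{prop:asy}
Under {\rm({\bf I})}, as $N\to\infty$ and uniformly in $b$ and $\kappa$,
\begin{align*}
g_i(x)&\sim\frac{\Gamma(\frac{N+1}2)}{\sqrt{\pi b}}\,\Theta\,\Psi(s(x))\,\frac1{\sqrt v}\,\phi\Big(\frac{x-m}{\sqrt v}\Big),&&|x-m|\le K\sqrt N\,v/\beta,\\
\int_u^\infty g_i(x)\,dx&\sim\frac{\Gamma(\frac{N+1}2)}{\sqrt{\pi b}}\,\Theta\,\Psi(s(u\vee m))\,\bPhi\Big(\frac{u-m}{\sqrt v}\Big),&&-\infty\le u\le m+K\sqrt N\,v/\beta.
\end{align*}
\end{proposition}

\begin{proof}
Note that $s_0=-a\gamma/\omega$ and $\Theta=\exp(-a\gamma^2/2+s_0^2\sigma^2/2)$. Substituting $\la_{i+1}=\gamma+T/\omega$,
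\[
\beta\theta\la_{i+1}-\frac a2\la_{i+1}^2=\beta\theta\gamma-\frac{a\gamma^2}2+\Big(s_0+\frac{\beta\theta}\omega\Big)T-\frac{aT^2}{2\omega^2}.
\]
For $\beta\theta=O(\sqrt N)$, Lemma \ref{lem:Lap} and Theorem \ref{thm:eig} therefore yield
\begin{equation}\label{eq:Lasy}
\int_\R e^{\theta x}g_i(x)\,dx\sim\frac{\Gamma(\frac{N+1}2)}{\sqrt{\pi b}}\,\Theta\,\Psi\Big(s_0+\frac{\beta\theta}\omega\Big)e^{m\theta+v\theta^2/2}.
\end{equation}
By \eqref{eq:vlow}, replacing $\theta$ by $\theta+r/\sqrt v$ with $r$ fixed changes the argument of $\Psi$ by at most $|r|/\sqrt{\sigma^2-1}\to0$. So Lemma \ref{lem:tilt} applies to the log-concave density $g_i/\int g_i$, with $\psi=\Psi(s_0+\beta\theta/\omega)/\Psi(s_0)$.

The choice $\theta=(x-m)/v$ gives the first formula, and $\theta=(u-m)/v$ gives the second for $u\ge m$. The choice $\theta=0$ gives $\int_u^\infty g_i/\int g_i=\bPhi((u-m)/\sqrt v)+o(1)$ uniformly in $u$. This proves the second formula for $u\le m$, where the normal tail is at least $1/2$.
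\end{proof}

\begin{proposition}\label{prop:fix}
Let $N\ge1$ be fixed.

(i) $g_i$ is a multiple of a Gaussian density if and only if $(N,i)=(2,1)$.

(ii) The mean of $g_i/\int g_i$ is strictly increasing in $i$. If $c\ge0$, then $g_{i+1}/g_i$ is nondecreasing.

(iii) For $0\le i\le N/2-1$, the difference $\int g_{i+1}-\int g_i$ has the same sign as $a$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:fin} with $n=N+1$.

(i) By \eqref{eq:Lap}, the logarithm of the Laplace transform of $g_i$ is a quadratic polynomial if and only if the same is true of $e^{-ay^2/2}p_{i+1}(y)$. So $g_i$ is Gaussian exactly when $\log p_{i+1}$ is a quadratic polynomial. Suppose that it is. By Lemma \ref{lem:fin}(iv) and reflection, $-2y^{-2}\log p_{i+1}(y)$ tends to $N-i+1$ as $y\to+\infty$ and to $i+1$ as $y\to-\infty$. Hence $N=2i$. The power of $y$ in Lemma \ref{lem:fin}(iv) is then $i(i-1)/2$, and it must vanish, so $i=1$. Conversely, for $n=3$ one has $p_2(y)=\pi^{-1/2}e^{-y^2}$ \cite{AD}.

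(ii) By \eqref{eq:Lap}, the mean is $\beta$ times that of the density proportional to $e^{-ay^2/2}p_{i+1}(y)$. The ratio $p_{i+2}/p_{i+1}$ is nondecreasing and nonconstant by Lemma \ref{lem:fin}(iii) and (iv), so the means increase strictly. For $c=0$ the second claim follows from \eqref{eq:D}. For $c>0$, $g_{i+1}(x)/g_i(x)$ is the average of $p_{i+2}/p_{i+1}$ under the density proportional to $D_i(y)\exp\{-(y-\kappa x/\sqrt2)^2/(2c)\}$. This exponential family is stochastically increasing in $x$.

(iii) Let $k=i+1<n/2$ and $t>0$. The ratios $r_j=q_j(t)/q_j(-t)$ are nondecreasing in $j$ by Lemma \ref{lem:fin}(iii), and $r_jr_{n-j}=1$ by reflection. So $r_k\le1$, and
\[
\P\{|\la_{k+1}|\le t\}-\P\{|\la_k|\le t\}=q_k(-t)-q_k(t)\ge0.
\]
Thus $|\la_{k+1}|$ is stochastically smaller than $|\la_k|$. Their laws differ by Lemma \ref{lem:fin}(iv), because $k+1\le n-k$. Now apply \eqref{eq:Lap} with $\theta=0$.
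\end{proof}

\section{Isotropic Gaussian Random Fields on Euclidean Space}\label{sec:E}

Let $X$ be a centered Gaussian field on $\R^N$ with covariance $\rho(\|t-t'\|^2)$ and $\rho(0)=1$. We keep the standing assumptions of \cite{CS}: $X$ satisfies the smoothness condition (11.3.1) of \cite{AT07}, and $\rho'(0)\rho''(0)\ne0$. The two parameters of the field are
\[
\eta=\sqrt{-\rho'(0)/\rho''(0)},\qquad\kappa=-\rho'(0)/\sqrt{\rho''(0)},
\]
and $0<\kappa^2\le(N+2)/N$ by \cite[Proposition 3.3]{CS}. Theorems 3.5 and 3.13 of \cite{CS} state that
\begin{equation}\label{eq:KRE}
\E[\mu_i(X,u)]=\frac{2^{N/2}}{\pi^{N/2}\eta^N}\int_u^\infty g_i(x)\,dx,\qquad\text{with }b=\frac12.
\end{equation}
For $\kappa^2=(N+2)/N$ the level constraint is written in \cite{CS} as a constraint on the trace of the Hessian. This agrees with \eqref{eq:KRE}, because ${\rm tr}\,M_c=0$ when $c=-1/N$.

Here $a=1$, $\beta=\sqrt2\kappa$ and $\tau=1-\kappa^2$. Writing $\ep=\sigma^2/\omega^2$, the quantities in \eqref{eq:mv} become
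\begin{equation}\label{eq:Emv}
\begin{gathered}
\ep=\frac{\log[8\nu(1-z^2)^{3/2}]}{2\nu(1-z^2)},\qquad m=2\kappa\sqrt\nu\,z(1-\ep),\qquad v=1-\kappa^2+2\kappa^2\ep,\\
s(x)=\frac\pi{\sqrt{1-z^2}}\Big(\frac{\kappa(x-m)}{\sqrt\nu\,v}-z\Big).
\end{gathered}
\end{equation}

\subsection{Expected Number and Height Distribution of Critical Points}

\begin{theorem}\label{thm:E}
Assume {\rm({\bf I})}, and define $z$ by \eqref{eq:z} and $m,v,s(\cdot)$ by \eqref{eq:Emv}. For $-\infty\le u\le m+K\sqrt N\,v/\kappa$, as $N\to\infty$,
\[
\E[\mu_i(X,u)]\sim\Big(\frac2\pi\Big)^{\frac{N+1}2}\frac{\Gamma(\frac{N+1}2)}{\eta^N}\,e^{-\nu z^2}\Big[8\nu(1-z^2)^{3/2}\Big]^{\frac{z^2}{2(1-z^2)}}\,\Psi(s(u\vee m))\,\bPhi\Big(\frac{u-m}{\sqrt v}\Big).
\]
The convergence is uniform in $i$, in $u$ and in the covariance function, which may depend on $N$. In particular \eqref{eq:intro} holds.
\end{theorem}

\begin{proof}
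Insert Proposition \ref{prop:asy} with $b=1/2$ into \eqref{eq:KRE}.
\end{proof}

\begin{corollary}\label{cor:E}
With the same uniformity, for $u$ as in Theorem \ref{thm:E} and $|x-m|\le K\sqrt N\,v/\kappa$,
\begin{equation}\label{eq:height}
F_i(u)\sim\frac{\Psi(s(u\vee m))}{\Psi(s(m))}\,\bPhi\Big(\frac{u-m}{\sqrt v}\Big),\qquad
h_i(x)\sim\frac{\Psi(s(x))}{\Psi(s(m))}\,\frac1{\sqrt v}\,\phi\Big(\frac{x-m}{\sqrt v}\Big).
\end{equation}
Moreover, the total variation distance between the height distribution and the normal law with mean $m$ and variance $v$ tends to zero.
\end{corollary}

\begin{proof}
Since $h_i=g_i/\int g_i$, \eqref{eq:height} follows from Proposition \ref{prop:asy}. By \eqref{eq:vlow}, for fixed $r$ the point $x=m+r\sqrt v$ eventually lies in the stated range and $s(x)-s(m)\to0$. Scheff\'e's lemma gives the last claim.
\end{proof}

\begin{example}[Fyodorov's class]
Fix $\kappa<1$. Then $v\to1-\kappa^2$, and Theorem \ref{thm:E} covers all levels $u=O(\sqrt N)$. These are the levels at which $F_i(u)$ can be exponentially small in $N$.
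\end{example}

\begin{example}[Random Laplacian eigenfunctions]
Let $1\le\kappa^2\le(N+2)/N$. The upper endpoint corresponds to solutions of the Helmholtz equation \cite[Proposition 3.10]{CS}. Then
\[
v\sim\frac{\log N}{N(1-z^2)}.
\]
So the index of a critical point determines its height up to Gaussian fluctuations of order $\sqrt{\log N/N}$, and \eqref{eq:height} holds up to any fixed multiple of $\sqrt{\log N}$ standard deviations. By \eqref{eq:Emv}, the crossover between the two examples occurs when $1-\kappa^2$ is of order $\log N/N$.
\end{example}

\subsection{The Height Distribution in Fixed Dimension}

\begin{theorem}\label{thm:Efix}
Let $N\ge1$, $0\le i\le N$ and $0<\kappa^2\le(N+2)/N$.

(i) $h_i/\phi$ is log-concave. In particular $h_i$ has a unique mode and variance at most one.

(ii) $h_i$ is a Gaussian density if and only if $(N,i)=(2,1)$.

(iii) The mean of $h_i$ is strictly increasing in $i$.

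(iv) If $\kappa^2\le1$ and $i<N$, then $h_{i+1}/h_i$ is nondecreasing, and hence $F_i\le F_{i+1}$.

(v) $\E[\mu_0(X)]<\E[\mu_1(X)]<\dots<\E[\mu_{\lfloor N/2\rfloor}(X)]$.
\end{theorem}

\begin{proof}
Combine \eqref{eq:KRE} with Lemma \ref{lem:Lap} and Proposition \ref{prop:fix}, where $a=1$ and $c=(1-\kappa^2)/2$. In (i), $\log h_i$ is strictly concave where it is finite, and the variance bound is the Brascamp--Lieb inequality \cite{BL} for a log-concave multiple of $\phi$.
\end{proof}

\begin{remark}
Part (ii) disproves the conjecture in \cite[Section 5]{CS} for every even $N\ge4$ and every covariance. Corollary \ref{cor:E} with $z=0$ shows that the conjecture is true asymptotically, with mean zero and variance $1-\kappa^2+\kappa^2\nu^{-1}\log(8\nu)$.
\end{remark}

\section{Isotropic Gaussian Random Fields on Spheres}\label{sec:S}

Let $X$ be a smooth centered Gaussian field on the unit sphere $\S^N$ with covariance $C(\langle t,t'\rangle)$, where $C(1)=1$ and $C'(1)C''(1)\ne0$. Its parameters are
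\[
\eta=\sqrt{C'(1)/C''(1)},\qquad\kappa=C'(1)/\sqrt{C''(1)},
\]
and $\kappa^2-\eta^2\le(N+2)/N$ by \cite[Proposition 4.2]{CS}. Theorems 4.4 and 4.10 of \cite{CS} state that
\begin{equation}\label{eq:KRS}
\E[\mu_i(X,u)]=\frac1{\pi^{N/2}\eta^N}\int_u^\infty g_i(x)\,dx,\qquad\text{with }b=\frac{1+\eta^2}2.
\end{equation}
In this section $m$, $v$, $s(\cdot)$ and $\Theta$ are given by \eqref{eq:mv} with
\[
a=\frac{1-\eta^2}{1+\eta^2},\qquad\beta=\frac{\sqrt2\,\kappa}{1+\eta^2},\qquad\tau=1-\frac{\kappa^2}{1+\eta^2}.
\]

\subsection{Expected Number and Height Distribution of Critical Points}

\begin{theorem}\label{thm:S}
Assume {\rm({\bf I})}. For $-\infty\le u\le m+K\sqrt N\,v/\beta$, as $N\to\infty$,
\[
\E[\mu_i(X,u)]\sim\frac{\sqrt2\,\Gamma(\frac{N+1}2)}{\pi^{(N+1)/2}\eta^N\sqrt{1+\eta^2}}\,\Theta\,\Psi(s(u\vee m))\,\bPhi\Big(\frac{u-m}{\sqrt v}\Big),
\]
uniformly in $i$, in $u$ and in the covariance function. The conclusions of Corollary \ref{cor:E} hold for these $u$ and for $|x-m|\le K\sqrt N\,v/\beta$.
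\end{theorem}

\begin{proof}
Insert Proposition \ref{prop:asy} into \eqref{eq:KRS}, and argue as for Corollary \ref{cor:E}.
\end{proof}

\begin{example}[Pure $p$-spin model]
Let $C(t)=t^p$ with $p\ge2$. Then $\eta^2=1/(p-1)$, $a=(p-2)/p$ and $\tau=0$. The expected number of critical points of index $i$ on the whole sphere is asymptotic to
\[
\sqrt{\frac8p}\,(p-1)^{\frac{N+1}2}\,e^{-a\nu z^2}\Big[8\nu(1-z^2)^{3/2}\Big]^{\frac{a^2z^2}{2(1-z^2)}}\,\Psi\Big(\frac{\pi az}{\sqrt{1-z^2}}\Big).
\]
For $p=2$ this equals $2$, the exact number of critical points of each index of a generic quadratic form.
\end{example}

\begin{example}[Random spherical harmonics]
For degree $\ell\ge2$ one has $C'(1)=\ell(\ell+N-1)/N$ and $\kappa^2-\eta^2=(N+2)/N$, so $\eta^2=(N+2)/((\ell-1)(\ell+N))$. Theorem \ref{thm:S} holds uniformly in $\ell$, with no relation required between $\ell$ and $N$.
\end{example}

\subsection{The Height Distribution in Fixed Dimension}

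\begin{theorem}\label{thm:Sfix}
For every $N\ge1$, parts (i)--(iii) of Theorem \ref{thm:Efix} hold on $\S^N$, and the conclusion of part (iv) holds if $\kappa^2-\eta^2\le1$. For $0\le i\le\lfloor N/2\rfloor$, the sequence $\E[\mu_i(X)]$ is strictly increasing if $\eta<1$, constant if $\eta=1$, and strictly decreasing if $\eta>1$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{thm:Efix} using \eqref{eq:KRS}. Now $c=(1+\eta^2-\kappa^2)/2$, and $a$ has the sign of $1-\eta$.
\end{proof}

\section{Discussion}\label{sec:D}

Theorems \ref{thm:E} and \ref{thm:S} do not cover indices within $o(N)$ of $0$ or $N$, and in particular they do not cover local maxima. For fixed $a\ne0$ the tilt $s_0$ is unbounded there, and ({\bf R2}) no longer applies. Our method also gives no rate of convergence, so in low dimensions the exact formulae of \cite{AD,KMI} remain the appropriate tool for computation.

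Outside Fyodorov's class we have ordered only the means of the $h_i$. We do not know whether $h_{i+1}/h_i$ is always monotone there.

\section{Appendix}

The first lemma was used in Step 2 of the proof of Proposition \ref{prop:count}. It follows from the identity \eqref{eq:Gunson} below, which goes back to Gunson \cite{Gun} on the circle and underlies \cite{FR}.

\begin{lemma}\label{lem:id}
Let $x_1<\dots<x_{2n}$ and $\Sigma_k=\sum_{|J|=k}\Delta(x_J)\Delta(x_{J^c})$. Then
\[
\Sigma_{n-1}=\frac12\,\Sigma_n\sum_{j=1}^n(x_{2j}-x_{2j-1}).
\]
\end{lemma}

\begin{proof}
Add a point $x_{2n+1}=t>x_{2n}$. Consider the determinant of order $2n+1$ whose $j$th row is
\[
\big(1,x_j,\dots,x_j^{n-1},\ (-1)^j,(-1)^jx_j,\dots,(-1)^jx_j^n\big).
\]
In its Laplace expansion along the first $n$ columns all terms have the same sign. On the other hand, for each $k<n$ we may replace the columns $x_j^k$ and $(-1)^jx_j^k$ by their half-sum and half-difference. These are supported on the even rows and on the odd rows respectively, so the matrix becomes block triangular. Comparing the two evaluations,
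\begin{equation}\label{eq:Gunson}
\sum_{J\subset\{1,\dots,2n+1\},\,|J|=n}\Delta(x_J)\Delta(x_{J^c})=2^n\Delta(x_1,x_3,\dots,x_{2n+1})\,\Delta(x_2,x_4,\dots,x_{2n}).
\end{equation}
Both sides are polynomials in $t$ of degree $n$, with leading coefficient $\Sigma_n$. On the right, the coefficient of $t^{n-1}$ is $-\Sigma_n\sum_{j\le n}x_{2j-1}$. On the left, the terms with $2n+1\in J$ contribute $\Sigma_{n-1}$ to this coefficient. The other terms contribute $-\frac12\Sigma_n\sum_{j\le2n}x_j$, by the symmetry between $J$ and its complement in $\{1,\dots,2n\}$. Equating the coefficients proves the lemma.
\end{proof}

The second lemma combines exponential tilting, as used in the theory of mod-Gaussian convergence \cite{FMN}, with Bender's observation \cite{Be} that log-concavity turns a central limit theorem into a local one. It needs the Laplace transform at real arguments only. All objects in it depend on an index tending to infinity, which we suppress.

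\begin{lemma}\label{lem:tilt}
Let $m,\theta\in\R$ and $v,\psi>0$. Suppose that either $Y$ has a log-concave density $f$, or $Y$ has a log-concave mass function supported on an interval of $\Z$ and $v\to\infty$. Assume that for each fixed $r\in\R$,
\[
\E\, e^{tY}\sim\psi\,e^{mt+vt^2/2}\qquad\text{at }t=\theta+r/\sqrt v.
\]
Put $u=m+\theta v$ and $w=\theta\sqrt v$. Under the law tilted by $e^{\theta Y}$, $(Y-u)/\sqrt v$ is asymptotically standard normal. Furthermore:

(i) in the density case $f(u)\sim\psi\,\phi(w)/\sqrt v$, and $\P\{Y>u\}\sim\psi\,\bPhi(w)$ if $\theta\ge0$;

(ii) in the lattice case $\P\{Y>u\}\sim\psi\,\dfrac{\theta/2}{\sinh(\theta/2)}\,\bPhi(w)$ if $\theta\ge0$ and $u\in\Z+1/2$.
\end{lemma}

\begin{proof}
Under the tilted law the Laplace transform of $(Y-u)/\sqrt v$ tends to $e^{r^2/2}$, which proves the first claim. Let $V=0$ in the density case. In the lattice case let $V$ be independent of $Y$ and uniform on $(-1/2,1/2)$. Let $g$ be the density of $(Y+V-u)/\sqrt v$ under the tilted law. It is unimodal and converges weakly to $\phi$.

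Fix $\epsilon>0$. Comparing $g(x)$ with its averages over short intervals on either side of $x$ shows that the modes tend to $0$ and that $g\to\phi$ uniformly on $\{|x|\ge\epsilon\}$. On $[-\epsilon,\epsilon]$, $g$ is at least $\min(g(-\epsilon),g(\epsilon))$. There, by concavity, $\log g$ lies below the extension of its chord over $[2\epsilon,3\epsilon]$; in the lattice case use the nearest lattice points. As $\epsilon$ is arbitrary, $\|g-\phi\|_\infty\to0$. By Scheff\'e's lemma also $\|g-\phi\|_1\to0$.

We have $\E\, e^{\theta(Y-u)}\sim\psi e^{-w^2/2}$. In the density case $f(u)=\E[e^{\theta(Y-u)}]\,g(0)/\sqrt v$, which gives the first part of (i). For the tails, the events $\{Y>u\}$ and $\{Y+V>u\}$ coincide in both cases. Undoing the tilt,
\[
\P\{Y>u\}=\frac{\E\, e^{\theta(Y-u)}}{\E\, e^{-\theta V}}\int_0^\infty e^{-wx}g(x)\,dx.
\]
For $w\ge0$, replacing $g$ by $\phi$ changes the integral by at most $\min(\|g-\phi\|_1,\|g-\phi\|_\infty/w)=o(1/(1+w))$. The resulting integral equals $e^{w^2/2}\bPhi(w)$, which is at least a positive constant times $1/(1+w)$. Finally, in the lattice case $\E\, e^{-\theta V}=\sinh(\theta/2)/(\theta/2)$.
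\end{proof}

\end{document}
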